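\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathfrak{X}^{1}_{\mu}(M)}
\newcommand{\XS}{\mathfrak{X}^{1}_{\mu}(M)^{*}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{\textbf{Elliptic orbits of conservative $3$-flows:\\ a short spectral proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bessa and Duarte proved that a $C^1$-generic divergence-free vector field without singularities on a closed $3$-manifold is Anosov or has a dense set of elliptic closed orbits. We give a short proof of this dichotomy and of the two theorems on which it rests. The only perturbation we construct is an explicit curl, which makes the linearized flow along a closed orbit rotate at a rate $s$. The number $s$ is the spectral parameter of a self-adjoint operator. If no small $s$ makes the orbit elliptic, this operator has a spectral gap, and the gap gives uniform hyperbolicity. No discussion of angles, domination or periods is needed.
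\end{abstract}

\emph{keywords:} Elliptic closed orbits, Hyperbolic sets, Volume-preserving flows.

\section{Introduction and statement of the results}

In 1977 Newhouse (\cite{N}) showed that a $C^1$-generic area-preserving diffeomorphism of a closed surface is Anosov unless its elliptic periodic points are dense. His elliptic points come from homoclinic tangencies. Ma\~n\'e (\cite{M}) later developed a method that works directly with the derivative along periodic orbits, and symplectic extensions of Newhouse's theorem were found by Arnaud (\cite{A2}) and Saghin-Xia (\cite{SX}).

The version for conservative $3$-flows without singularities is due to Bessa-Duarte (\cite{BD}). They treat a closed orbit in one way when its stable and unstable directions make a small angle. When the angle is large and domination fails, they interchange the two directions, remove the remaining expansion, and then rotate. These linear perturbations are realized by means of conservative flowboxes and the pasting lemma of Arbieto-Matheus (\cite{AM}). The same scheme is used by Ara\'ujo-Bessa (\cite{AB}), who allow singularities, and by Bessa-Lopes Dias (\cite{BL}) for Hamiltonians. Related arguments, as in~\cite{Fe}, quote instead a conservative Franks lemma (\cite{BR}) and a dichotomy for periodic cocycles in the style of~\cite{BGV}, whose proofs then carry the work. Our purpose is to replace all of this by three short lemmas.

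\medskip

Throughout, as in~\cite{BD}, $M$ is a closed connected smooth Riemannian $3$-manifold with Riemannian volume form $\mu$; this form orients $M$. We write $\XX$ for the Banach space of divergence-free $C^1$ vector fields, and $\XS$ for the open subset of those that vanish nowhere. The following statements are Theorems 1.1, 1.2 and 1.3 of~\cite{BD}, and we prove all three.

\begin{theorem}\label{interior}
If a hyperbolic set $\Lambda$ of $X\in\XX$ has an interior point, then $\Lambda=M$, so that $X$ is Anosov.
\end{theorem}

\begin{theorem}\label{approx}
Let $U\subseteq M$ be open and non-empty. Every $X\in\XS$ that is not Anosov is a $C^1$-limit of fields in $\XS$ having an elliptic closed orbit that meets $U$.
\end{theorem}

\begin{theorem}\label{generic}
The space $\XS$ contains a dense $G_\delta$ set $\mathcal{R}$ such that the elliptic closed orbits of every non-Anosov $X\in\mathcal{R}$ are dense in $M$.
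\end{theorem}

The idea is the following. Along a closed orbit the linearized flow is a traceless system $\dot u=A(t)u$ in the plane. Adding a rotation at rate $s$ turns it into $\dot u=(A+sJ)u$, which is the eigenvalue equation of the symmetric operator $-J(\frac{d}{dt}-A)$. We impose the boundary condition that $u$ is multiplied by $i$ after some number of periods. Then \emph{every} eigenvalue $s$ gives an elliptic orbit. If there is no small eigenvalue, the spectral theorem gives an $L^2$ inequality, and one cut-off function turns it into exponential decay.

Like~\cite{BD}, we use the general density theorem of Pugh-Robinson and basic facts on hyperbolic sets; they are stated in Section~\ref{prelim}. We do not use flowboxes, the pasting lemma, smoothing of conservative fields, the Kupka-Smale theorem, the vanishing of the volume of $C^2$ hyperbolic sets, or dimension theory.

Several ingredients have known sources. The closest linear results are Avila's production of elliptic periodic products by small rotations (\cite[Proposition 6]{Y}) and its relative in~\cite[Appendix C]{ABD}. The link between spectral gaps and exponential dichotomies is Johnson's (\cite{J}). The operator is familiar in Reeb dynamics as the asymptotic operator (\cite{HWZ}), and deriving decay from a gap by cut-offs is a standard device (\cite{Ag}). The first half of our proof of Theorem~\ref{interior} is the argument of Xia (\cite{X}, see also~\cite{Fi}); the second half uses a nearest point, in the manner of Bony (\cite{Bo}). What we add is the direct route from these ideas to the dichotomy, through the boundary condition above and an explicit perturbation valid for $C^1$ fields.

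\section{Preliminaries}\label{prelim}

Let $\nabla$ be the Levi-Civita connection and $\times$ the vector product on $M$. We use the norm $\|X\|_{C^1}=\max\{\sup|X|,\sup\|\nabla X\|\}$; the other usual $C^1$ norms are equivalent to it. The flow of $X$ is denoted by $X^t$. Where $X(x)\neq0$ we put $N_x=X(x)^\perp$ and let $\Pi$ be the orthogonal projection onto $N_x$. The \emph{linear Poincar\'e flow} is $P_X^t(x)=\Pi\circ DX^t(x)|_{N_x}$, and we omit $x$ when it is clear.

Both $DX^t v_0$ and $X$ solve the variational equation $D\xi/dt=\nabla_\xi X$ along an orbit. Hence $v(t)=P_X^tv_0$ solves
\begin{equation}\label{var}
\Pi\,\frac{Dv}{dt}=\Pi\,\nabla_vX .
\end{equation}
Taking the inner product with $v$ gives
\begin{equation}\label{gronwall}
|P_X^tv_0|\leq e^{|t|\,\|X\|_{C^1}}|v_0|\qquad(t\in\R).
\end{equation}

A compact invariant set $\Lambda$ without singularities is \emph{hyperbolic} if over $\Lambda$ there is a continuous $P_X^t$-invariant splitting $N=N^s\oplus N^u$ such that $N^s$ in the future, and $N^u$ in the past, are contracted at a uniform exponential rate. The field is \emph{Anosov} if $M$ is hyperbolic. A closed orbit of period $\tau$ through $p$ is \emph{elliptic} if the eigenvalues of $P_X^\tau(p)$ are not real; they then have modulus one.

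We quote two classical results.

\begin{theorem}[General density theorem, \cite{PR}; see also~\cite{A1}]\label{density}
The fields whose closed orbits are dense in $M$ form a dense subset of $\XS$.
\end{theorem}

\begin{theorem}[Stable manifolds, {\cite[Proposition 1.1]{D} and \cite[\S6.1]{FH}}]\label{stable}
Let $\Lambda$ be a hyperbolic set of a $C^1$ field $X$. Through each $x\in\Lambda$ pass $C^1$ discs $W^s_{loc}(x)$ and $W^u_{loc}(x)$, depending continuously on $x$, such that
$$T_xM=T_xW^s_{loc}(x)\oplus\R X(x)\oplus T_xW^u_{loc}(x).$$
Moreover $\dist(X^t(y),X^t(x))\to0$ as $t\to+\infty$ if $y\in W^s_{loc}(x)$, and as $t\to-\infty$ if $y\in W^u_{loc}(x)$.
\end{theorem}

It is convenient to express hyperbolicity one orbit at a time. For $X\in\XS$ and $C,\lambda>0$, let $\Lambda_{C,\lambda}(X)$ be the set of points $x$ for which there are unit vectors $v^s,v^u\in N_x$ satisfying, for all $a\in\R$ and $t\geq0$,
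\begin{equation}\label{hyp}
|P_X^{a+t}v^s|\leq Ce^{-\lambda t}|P_X^av^s|,\qquad
|P_X^{a-t}v^u|\leq Ce^{-\lambda t}|P_X^av^u|.
\end{equation}

\begin{lemma}\label{closed}
If $X_n\to X$ in $\XS$ and $x_n\in\Lambda_{C,\lambda}(X_n)$ converge to $x$, then $x\in\Lambda_{C,\lambda}(X)$. The set $\Lambda_{C,\lambda}(X)$ is compact, invariant and hyperbolic.
\end{lemma}

\begin{proof}
For fixed $t$, the map $P_X^t(x)$ depends continuously on $(X,x)$. So any limits of the unit vectors $v_n^s,v_n^u$ satisfy (\ref{hyp}). This proves the first claim and compactness. Invariance is clear from (\ref{hyp}).

By (\ref{hyp}), as $t\to+\infty$ we have $|P_X^tv^s|\to0$ and $|P_X^tv^u|\to\infty$. Thus $v^s,v^u$ is a basis of $N_x$, and $N_x^s=\R v^s$ is exactly the set of vectors with bounded forward orbit. Likewise $N_x^u=\R v^u$ is the set of vectors with bounded backward orbit. The two lines are therefore uniquely determined and invariant. Uniqueness and the limit argument above show that they are continuous in $x$.
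\end{proof}

Finally we fix coordinates along a closed orbit $\gamma$ of $X\in\XS$, with period $\tau$. Put $T=X/|X|$. The normal bundle of $\gamma$ is oriented, hence trivial. So we may choose a $C^1$ normal field $e_1$ on $\gamma$ of length $|X|^{-1/2}$, and set $e_2=T\times e_1$. Then $\mu(X,e_1,e_2)=1$. For $v=u_1e_1+u_2e_2$, equation (\ref{var}) becomes
\begin{equation}\label{system}
\dot u=A(t)u,\qquad\text{and}\qquad |u|^2=|X|\,|v|^2,
\end{equation}
with $A$ continuous and $\tau$-periodic. Since the flow preserves $\mu$ and $X$, the Wronskian of two solutions is constant, so $A(t)\in sl(2,\R)$. We call $A$ the \emph{matrix of $\gamma$}, and write $\Phi_A(t)$ for the fundamental solution with $\Phi_A(0)=Id$. Thus $\Phi_A(\tau)$ represents $P_X^\tau$. The map $v\mapsto T\times v$ is represented by
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

\section{Perturbation lemmas}

The first lemma realizes the system $A+sJ$, up to an arbitrarily small error, at a cost that does not depend on the orbit.

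\begin{lemma}[Rotation]\label{rotation}
There is an absolute constant $c>0$ with the following property. Let $\gamma$ be a closed orbit of $X\in\XS$, with period $\tau$ and matrix $A$, and let $s\in\R$. If $\Phi_{A+sJ}(\tau)$ has non-real eigenvalues, then $\gamma$ is an elliptic closed orbit of $X+sZ$ for some $Z\in\XX$ with $\|Z\|_{C^1}\leq c$.
\end{lemma}

\begin{proof}
Put $q=\frac12\dist(\cdot,\gamma)^2$. This function is $C^2$ near $\gamma$ (compare~\cite{Fo}). Indeed, $\gamma$ is a $C^2$ curve, so its normal exponential map is a $C^1$ diffeomorphism near the zero section. Hence the nearest point projection $\pi$ onto $\gamma$ is $C^1$, and so is $\nabla q(x)=-\exp_x^{-1}\pi(x)$. We have $|\nabla q|^2=2q$. Also $\Hess q=\Pi$ on $\gamma$, because $\nabla q$ vanishes there and $q(\exp v)=\frac12|v|^2$ for small normal vectors $v$.

Fix, once and for all, a smooth function $\phi$ on $[0,\infty)$ that vanishes on $[1,\infty)$ and has $\phi(0)=0$ and $\phi'(0)=1$. Take a smooth field $W$ on $M$ with $|W|\leq1$ and uniformly close to $T$ on $\gamma$. For small $r>0$ define
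$$f=r^2\phi(q/r^2),\qquad Z=-\curl(fW)=W\times\nabla f-f\curl W .$$
Since $fW$ is $C^2$, the field $Z$ is $C^1$ and divergence-free. On the support of $f$ we have $q\leq r^2$. Therefore $f=O(r^2)$ and $\nabla f=O(r)$ as $r\to0$, and
$$\Hess f=\phi'(q/r^2)\Hess q+r^{-2}\phi''(q/r^2)\,\nabla q\otimes\nabla q$$
has norm at most $c_0=2\sup|\phi'|+2\sup|\phi''|$ for small $r$. With $W$ fixed, it follows that
$$Z=O(r),\qquad \nabla_vZ=W\times(\Hess f)v+O(r)|v| .$$
So $\|Z\|_{C^1}\leq c:=c_0+1$ when $r$ is small enough.

On $\gamma$ we have $f=0$, $\nabla f=0$ and $\Hess f=\Pi$. Hence $Z=0$ on $\gamma$, and for normal vectors $v$
$$\Pi\,\nabla_vZ=\Pi(W\times v)=w\;T\times v,\qquad\text{where } w=\langle W,T\rangle .$$
Thus $\gamma$ is a closed orbit of $X+sZ$ with the same parametrization, and by (\ref{var}) its matrix is $A+swJ$. If $W$ was chosen so that $w$ is close enough to $1$, then $\Phi_{A+swJ}(\tau)$ still has non-real eigenvalues.
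\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[Spectral gap]\label{gap}
Let $A:\R\to sl(2,\R)$ be continuous and $\tau$-periodic, and let $\delta>0$. Assume that $\Phi_{A+sJ}(\tau)$ has real eigenvalues for all $|s|\leq\delta$. Then every solution of $\dot u=Au$ satisfies
\begin{equation}\label{poincare}
\delta^2\int_\R\chi^2|u|^2\,dt\leq\int_\R\dot\chi^2|u|^2\,dt
\end{equation}
for all compactly supported Lipschitz functions $\chi:\R\to\R$.
\end{lemma}

\begin{proof}
Choose $\ell=n\tau$, with $n\in\mathbb{N}$, so that $\chi$ is supported in $(-\ell,\ell)$. On $L^2([-\ell,\ell],\mathbb{C}^2)$ consider the operator
$$Ly=-J(\dot y-Ay),\qquad\text{with domain }\ \{y\in H^1:\ y(\ell)=i\,y(-\ell)\}.$$
With this domain, $-J\frac{d}{dt}$ is diagonal in the Fourier basis $e^{i\omega t}(1,\pm i)$, where $e^{2i\omega\ell}=i$, and its eigenvalues are $\mp\omega$. So it is self-adjoint with compact resolvent. The matrix $JA(t)$ is bounded, and it is symmetric because $A(t)$ is traceless. Hence $L$ is also self-adjoint with compact resolvent, and has an orthonormal basis of eigenfunctions with real eigenvalues.

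If $Ly=sy$ with $y\neq0$, then $\dot y=(A+sJ)y$, and the boundary condition reads
$$\Phi_{A+sJ}(\tau)^{2n}\,y(-\ell)=i\,y(-\ell).$$
Thus $\Phi_{A+sJ}(\tau)$ has a non-real eigenvalue, which forces $|s|>\delta$. Expanding in eigenfunctions gives $\|Ly\|_{L^2}\geq\delta\|y\|_{L^2}$ on the whole domain. Now take $y=\chi u$, for which $Ly=-\dot\chi\,Ju$.
\end{proof}

\begin{lemma}[Decay]\label{decay}
Let $u:\R\to\R^2$ be continuous, bounded on $[0,\infty)$, and satisfy (\ref{poincare}) for all $\chi$ as above. Put $m(a)=\int_a^{a+1}|u|^2$ and $\kappa=(1+\delta^2)^{-1}$. Then
$$m(a+t)\leq\frac{\kappa^{t-1}}{1-\kappa}\,m(a)\qquad(a\in\R,\ t\geq0).$$
\end{lemma}

\begin{proof}
For $b>a+1$, let $\chi$ be $1$ on $[a+1,b]$, zero outside $[a,b+1]$, and affine on the two remaining intervals. Then (\ref{poincare}) gives
$$\delta^2\int_{a+1}^b|u|^2\leq m(a)+m(b).$$
The right side is bounded as $b\to\infty$. So $I(a)=\int_a^\infty|u|^2$ is finite, and consequently $m(b)\to0$. In the limit,
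$$\delta^2I(a+1)\leq m(a)=I(a)-I(a+1).$$
Hence $I(a+1)\leq\kappa I(a)$ and $m(a)\geq(1-\kappa)I(a)$ for every $a$. As $I$ is non-increasing, $m(a+t)\leq I(a+t)\leq\kappa^{t-1}I(a)$, and the claim follows.
\end{proof}

Together the three lemmas give an alternative that holds for closed orbits of any period.

\begin{proposition}\label{alternative}
Let $X\in\XS$ and $0<\epsilon<\frac12\min|X|$. There are $C,\lambda>0$ such that, for every $Y\in\XX$ with $\|Y-X\|_{C^1}<\epsilon/2$ and every closed orbit $\gamma$ of $Y$, at least one of the following holds:
\begin{description}
\item a) $\gamma$ is an elliptic closed orbit of some $\tilde Y\in\XS$ with $\|\tilde Y-X\|_{C^1}<\epsilon$;
\item b) $\gamma\subseteq\Lambda_{C,\lambda}(Y)$.
\end{description}
\end{proposition}

\begin{proof}
Every field within $\epsilon$ of $X$ has length at least $\frac12\min|X|$ everywhere, so it has no singularities. Put $\delta=\epsilon/(2c)$, and let $\tau$ and $A$ be the period and the matrix of $\gamma$. If $\Phi_{A+sJ}(\tau)$ has non-real eigenvalues for some $|s|\leq\delta$, then Lemma~\ref{rotation} gives a) with $\tilde Y=Y+sZ$.

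Otherwise Lemma~\ref{gap} applies. Moreover $\Phi_A(\tau)$ has real eigenvalues with product $1$. The corresponding eigenvectors provide non-zero real solutions $u^s$ and $u^u$ of (\ref{system}), bounded on $[0,\infty)$ and on $(-\infty,0]$ respectively. Scale them so that their initial values represent unit normal vectors $v^s$ and $v^u$.

By (\ref{gronwall}) and (\ref{system}) there is $K>0$, depending only on $X$ and $\epsilon$, such that the solution $u$ representing any normal vector $v$ satisfies
$$K^{-1}|P_Y^av|^2\leq|u(t)|^2\leq K|P_Y^av|^2\qquad\text{whenever }|t-a|\leq1 .$$
Inequality (\ref{poincare}) is unchanged by reversing time, so Lemma~\ref{decay} applies to both $u^s(t)$ and $u^u(-t)$. It yields (\ref{hyp}) for $Y$, with
$$C=\frac{K}{\sqrt{\kappa(1-\kappa)}},\qquad\lambda=\tfrac12\log(1+\delta^2).$$
Since $\Lambda_{C,\lambda}(Y)$ is invariant, b) holds.
\end{proof}

\section{Proof of the main theorems}

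\begin{proof}[Proof of Theorem~\ref{interior}]
The interior $V$ of $\Lambda$ is a non-empty open invariant set. Let $x\in V$ be recurrent in both time directions, and choose $t_n\to+\infty$ with $X^{t_n}(x)\to x$. For $y\in W^s_{loc}(x)$ we also have $X^{t_n}(y)\to x$. So the orbit of $y$ enters $V$, and $y\in V$. In the same way $W^u_{loc}(x)\subseteq V$. By Poincar\'e's recurrence theorem such points $x$ are dense in $V$. The continuity in Theorem~\ref{stable} now shows that
$$W^s_{loc}(x)\cup W^u_{loc}(x)\subseteq\overline V\qquad\text{for all }x\in\overline V .$$

Suppose that $\overline V\neq M$. Since $M$ is connected, there is $z\notin\overline V$ whose distance to $\overline V$ is less than the injectivity radius. Let $x\in\overline V$ be a point nearest to $z$. The function $h=\dist(z,\cdot)$ is smooth near $x$, and $dh_x\neq0$. But $x$ minimizes $h$ on $W^s_{loc}(x)$, on $W^u_{loc}(x)$ and on the orbit of $x$, since all three lie in $\overline V$. Their tangent spaces span $T_xM$, so $dh_x=0$. This contradiction shows that $\Lambda\supseteq\overline V=M$.
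\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Suppose that, for some $\epsilon>0$, no field of $\XS$ within $\epsilon$ of $X$ has an elliptic closed orbit meeting $U$. We show that $X$ is Anosov. We may assume $\epsilon<\frac12\min|X|$, and we take $C,\lambda$ from Proposition~\ref{alternative}.

Let $x\in U$. By Theorem~\ref{density} there are fields $Y_n\to X$ in $\XS$ with periodic points $p_n\in U$ converging to $x$. Alternative a) is excluded for their orbits, so $p_n\in\Lambda_{C,\lambda}(Y_n)$ for large $n$. By Lemma~\ref{closed}, $x\in\Lambda_{C,\lambda}(X)$. Thus the hyperbolic set $\Lambda_{C,\lambda}(X)$ contains $U$, and $X$ is Anosov by Theorem~\ref{interior}.
\end{proof}

\begin{remark}
The argument proves hyperbolicity for $X$ itself, without first replacing $X$ by a generic non-Anosov field. Hence fields on the boundary of the set of Anosov fields need no separate treatment.
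\end{remark}

\begin{proof}[Proof of Theorem~\ref{generic}]
Let $(U_n)$ be a countable basis of non-empty open subsets of $M$. Let $\mathcal{E}_n\subseteq\XS$ be the set of fields having an elliptic closed orbit that meets $U_n$. This set is open: $1$ is not an eigenvalue of an elliptic orbit, so the orbit persists under $C^1$-small perturbations, and its eigenvalues stay non-real. Therefore
$$\mathcal{O}_n=\mathcal{E}_n\cup\big(\XS\setminus\overline{\mathcal{E}_n}\big)$$
is open and dense in $\XS$, and $\mathcal{R}=\bigcap_n\mathcal{O}_n$ is a dense $G_\delta$ by Baire's theorem. If $X\in\mathcal{R}$ is not Anosov, then Theorem~\ref{approx} places $X$ in every $\overline{\mathcal{E}_n}$, and hence in every $\mathcal{E}_n$. So its elliptic closed orbits are dense in $M$.
\end{proof}

\end{document}
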